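# Real K-theory of square zero extensions and the real trace

Claude

*Autonomous unpublished manuscript*

## Abstract

Dotto showed that the stable real K-theory of a ring with antistructure is real topological Hochschild homology, provided that 2 is invertible. We compute the relative real K-theory of a split square zero extension before stabilization, with no hypothesis on 2, for connective ring spectra as well as rings. The answer is real TR with coefficients. It is the limit of a tower with explicit layers, and Dotto's trace is the projection to the first layer. This gives the optimal connectivity of the trace and extends his theorem to all rings. Along the way we prove the real Dundas–Goodwillie–McCarthy theorem announced by Harpaz, Nikolaus and Shah.

## Introduction

The real K-theory of Hesselholt and Madsen [HM] is a genuine $\mathbb Z/2$-spectrum $\mathrm{KR}$ attached to a category with duality. Its underlying spectrum is K-theory and its fixed points are hermitian K-theory. For a split square zero extension $A\ltimes M$ of antistructures, Dotto [Do12] constructs a trace map
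$$\beta\colon\widetilde{\mathrm{KR}}(A\ltimes M)\longrightarrow \mathrm{THR}(A;M(S^{1,1})).$$
Assuming that $2\in A$ is invertible, he proves that $\beta$ is $(4m+1,2m-1)$-connected for the bimodule $M(S^{2m,m})$. It is therefore an equivalence after stabilization, a real version of the Dundas–McCarthy theorem [DM]. He leaves open whether the hypothesis on 2 can be removed. In [Do16] he proves analyticity and identifies the derivative with real MacLane homology.

The main results of this paper are Theorems 5.2.1, 5.3.1 and 5.4.1. Let $\mathcal C$ be a connective spectral category with duality, for instance a ring spectrum with anti-involution or the projective modules over an antistructure. Let $\mathcal M$ be a connective bimodule with duality. We prove that there is an integral equivalence of genuine $\mathbb Z/2$-spectra
$$\widetilde{\mathrm{KR}}(\mathcal C\vee\mathcal M)\ \xrightarrow{\ \simeq\ }\ \lim_{R}\ \mathrm{THR}\big(\mathcal C;(S^{1,1}\wedge\mathcal M)^{\otimes n}\big)^{C_n},$$
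under which $\beta$ is the projection to $n=1$. If $\mathcal M$ is $k$-connective and its geometric fixed points are $j$-connective, it follows that $\beta$ is
$$\big(2k+2,\ \min\{k+1,2j\}\big)\text{-connected},$$
and both numbers are optimal. In particular Dotto's map is $(4m+2,2m)$-connected for **every** ring $A$, and
$$\operatorname*{colim}_m\ \Omega^{2m,m}\widetilde{\mathrm{KR}}(A\ltimes M(S^{2m,m}))\ \xrightarrow{\ \simeq\ }\ \mathrm{THR}(A;M(S^{1,1})).$$

The non-equivariant form of the first equivalence is due to Lindenstrauss and McCarthy [LM]. Our proof passes through the real Dundas–Goodwillie–McCarthy theorem (Theorem 5.1.3), the goal of the programme in [Do12]. That theorem, the real cyclotomic trace, and the formula for normal L-theory in Theorem 2.2.1 have been announced by Harpaz, Nikolaus and Shah; see [DMP], [QS], [CGKMQ], and also the lectures [Ha]. We claim no priority for these statements, and prove them because we know of no published proof. The formula for normal L-theory and the idea of its proof go back to Weiss [We] for chain complexes; see [WW] for spherical group rings. The formula for the geometric fixed points of TCR is due to Dotto, Moi and Patchkoria [DMP].

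To our knowledge the real Lindenstrauss–McCarthy theorem and the optimal range are new. So is the strictification theorem 3.2.1, a hermitian analogue of [BGT, §4], which we use to construct the trace.

**Conventions.** We write $G=\mathbb Z/2$, $\sigma$ for the sign representation, $S^{a+b,b}=S^{a+b\sigma}$, and $\Phi$ for $G$-geometric fixed points. A $G$-spectrum $X$ is *$(k,j)$-connective* if its underlying spectrum is $k$-connective and $\Phi X$ is $j$-connective. A map is *$(k,j)$-connected* if its fibre is $(k,j)$-connective. For $j\le k$ one may replace $\Phi X$ by $X^G$, which is the convention of [Do12].

Since $\Phi X$ is the cofibre of $X_{hG}\to X^G$ and $BG$ has finite type, $\Phi$ commutes with limits of towers whose underlying spectra are uniformly bounded below.

## 1 Review of real K-theory

### 1.1 Poincaré categories

A Poincaré category $(C,Q)$ is a small stable ∞-category with a quadratic functor $Q\colon C^{op}\to \mathrm{Sp}$ whose bilinear part is $B(x,y)=\hom(x,Dy)$ for a duality $D$ [C1]. These form an ∞-category $\mathrm{Cat}^p$. There are a polarization map $b\colon Q(x)\to B(x,x)$ and a fibre sequence
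$$Q^q(x)=B(x,x)_{hG}\longrightarrow Q(x)\xrightarrow{\ \ell\ }\Lambda(x),$$
where the *linear part* $\Lambda$ is exact. A form $q\in\Omega^\infty Q(x)$ is *Poincaré* if $b(q)\colon x\to Dx$ is an equivalence.

We write $\mathrm{Cr}(C)$ for the following $G$-space. Its underlying space is the maximal subgroupoid of $C$, regarded as the space of pairs of objects with a perfect pairing, with the flip action. Its fixed points are the space $\mathrm{Pn}(C)$ of Poincaré forms.

We use four standard facts.

**(P1)** Colimits in $\mathrm{Cat}^p$ are computed on underlying stable categories. The linear part of a colimit is the colimit of the left Kan extended linear parts. A Poincaré functor is an equivalence if it is one on underlying categories and on linear parts [C1, §§1.4, 6.1].

**(P2)** The unit $\mathbf 1=(\mathrm{Sp}^f,Q^u)$ corepresents $\mathrm{Pn}$. The hyperbolic construction $\mathrm{Hyp}$ is left adjoint to the underlying category functor. The space of pairs $(c,\ q\in\Omega^{\infty+n}Q(c))$ is corepresented by a category of pairings. This category is generated by a full copy of $\mathrm{Sp}^f$, on which its quadratic functor is $\Sigma^nQ^u$, and by the dual copy, on which its quadratic functor vanishes [C1, §§4.1, 7.2, 7.3].

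**(P3)** The category of arrows of $C$ is Poincaré for $Q_{\rm ar}(x\to y)=Q(x)\times_{B(x,x)}B(x,y)$. Its linear part is $\Lambda(x)$, its L-theory vanishes, and $j(x)=\mathrm{id}_x$ is a Poincaré functor. For every form $q$ on $x$, the arrow $b(q)\colon x\to Dx$ has a Poincaré form whose $Q(x)$-component is $q$ [C1, §§2.3, 2.4].

**(P4)** (Surgery.) Let $(x,q)$ be Poincaré, let $g\colon x'\to x$ be a map, and let $\eta$ be a nullhomotopy of $g^*q$. Then $b(\eta)$ lifts $g$ to the fibre $\chi$ of $Dg\circ b(q)\colon x\to Dx'$. The cofibre $x''=\chi/x'$ has a Poincaré form $q''$ with the same class as $q$ in $\mathrm L_0$. The image of $q''$ in $\mathrm{fib}(Q(\chi)\to Q(x'))$ is $(q|_\chi,\eta)$ [C2, §2.4].

### 1.2 Universal properties

A reduced functor from $\mathrm{Cat}^p$ to a stable ∞-category is *additive* if it sends split Poincaré–Verdier sequences to fibre sequences. An additive functor $F$ is *bordism invariant* if it vanishes on hyperbolic categories. In that case $F(C,\Sigma Q)\simeq\Sigma F(C,Q)$, naturally in $F$ [C2, §3.5].

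The additive functor $\mathrm{KR}\colon\mathrm{Cat}^p\to\mathrm{Sp}^G$ has underlying spectrum $\mathrm K$, fixed points $\mathrm{GW}$ and geometric fixed points $\mathrm L$. There is a natural $G$-map $\mathrm{Cr}\to\Omega^\infty \mathrm{KR}$. It exhibits $\mathrm{GW}$ as the initial additive functor under $\mathrm{Pn}$ [C2, §4]. By [BGT] and the adjunction in (P2), it also exhibits $\mathrm K$ as the initial additive functor under the maximal subgroupoid. So for additive $F\colon\mathrm{Cat}^p\to\mathrm{Sp}$,
$$\mathrm{Nat}(\mathrm{GW},F)\simeq \Omega^\infty F(\mathbf 1),\qquad \mathrm{Nat}(\mathrm K,F)\simeq \Omega^\infty F(\mathrm{Hyp}\,\mathrm{Sp}^f).$$

**Lemma 1.2.1.**

1. If $F$ is additive and $F(\mathrm{Hyp}\,\mathrm{Sp}^f)=0$, then $\mathrm{Nat}(\mathrm L,F)\simeq\mathrm{Nat}(\mathrm{GW},F)\simeq\Omega^\infty F(\mathbf 1)$.
2. If $F\colon \mathrm{Cat}^p\to\mathrm{Sp}^G$ is additive and $F(\mathrm{Hyp}\,\mathrm{Sp}^f)$ is induced from the trivial group, then $\mathrm{Nat}(\mathrm{KR},F)\simeq \mathrm{Nat}(\mathrm{Cr},\Omega^\infty F)$.

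*Proof.* The first claim follows from the cofibre sequence $\mathrm K_{hG}\to\mathrm{GW}\to\mathrm L$. For the second, write $F^e$ for the underlying spectrum. Isotropy separation gives
$$\mathrm{Nat}(\mathrm{KR},F)\simeq \mathrm{Nat}(\mathrm K,F^e)^{hG}\times_{\mathrm{Nat}(\mathrm L,F^{tG})}\mathrm{Nat}(\mathrm L,\Phi F).$$
By the first claim we may replace $\mathrm L$ by $\mathrm{GW}$. As $F^G=F^{hG}\times_{F^{tG}}\Phi F$, the result is
$$\mathrm{Nat}(\mathrm K,F^e)^{hG}\times_{\mathrm{Nat}(\mathrm{GW},F^{hG})}\mathrm{Nat}(\mathrm{GW},F^G).$$
The universal properties of $\mathrm K$ and $\mathrm{GW}$ identify this with $\mathrm{Nat}(\mathrm{Cr},\Omega^\infty F)$. ∎

## 2 Normal L-theory

Put $\mathrm L^q(C,Q)=\mathrm L(C,Q^q)$, and let $\mathrm L^n$ be the cofibre of $\mathrm L^q\to\mathrm L$. Passing to $Q^q$ preserves split Poincaré–Verdier sequences and hyperbolic categories, so both functors are additive and bordism invariant. In this section we express $\mathrm L^n$ in terms of $\Lambda$.

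### 2.1 The functor Eq

Let $I$ be the ∞-category of pairs $(x,v)$, with $x\in C$ and $v\colon B(x,-)\to\Lambda$ a natural transformation. A morphism $(x,v)\to(x',v')$ is a map $g\colon x'\to x$ with a homotopy $v\simeq v'g^*$. Since $\Lambda$ is exact and $B(x,-)=\hom(-,Dx)$, the category $I$ is filtered and $\Lambda=\operatorname{colim}_I B(x,-)$.

**Definition 2.1.1.** We set
$$T(C)=\operatorname*{colim}_I\Lambda(x),\qquad \mathrm{Eq}(C)=\operatorname*{colim}_I\ \mathrm{fib}\big(\ell-vb\colon Q(x)\to\Lambda(x)\big).$$
The map $vb$ gives a projection $\mathrm{Eq}\to T$.

**Lemma 2.1.2.** The functors $T$ and $\mathrm{Eq}$ are additive, and they vanish when $\Lambda=0$. In particular they are bordism invariant.

*Proof.* Extend $B$ by colimits to a symmetric pairing on exact functors $C^{op}\to \mathrm{Sp}$, so that $\langle\Lambda_1,B(x,-)\rangle=\Lambda_1(x)$. Then $T=\langle\Lambda,\Lambda\rangle$. For a duality preserving functor $u$ we have $\langle\Lambda_1,u_!\Lambda_2\rangle\simeq\langle u^*\Lambda_1,\Lambda_2\rangle$, as one checks for $\Lambda_2=B(x,-)$.

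In a split Poincaré–Verdier sequence $C'\xrightarrow{i}C\xrightarrow{p}C''$, the outer linear parts are $i^*\Lambda$ and $p_!\Lambda$. Pairing $\Lambda$ with the fibre sequence $i_!i^*\Lambda\to\Lambda\to p^*p_!\Lambda$ gives $T(C')\to T(C)\to T(C'')$. So $T$ is additive.

As $I$ is filtered, $\operatorname{colim}_IB(x,x)\simeq\langle\Lambda,\Lambda\rangle$. Hence there is a fibre sequence $T_{hG}\to\operatorname{colim}_IQ(x)\to T$, and the claims for $\mathrm{Eq}$ follow. ∎

A point of $\Omega^\infty\mathrm{Eq}(C)$ is represented by a tuple $(x,v,q,h)$, where $q$ is a form on $x$ and $h$ is a path $\ell(q)\simeq v(b(q))$. If $q$ is Poincaré, the space of pairs $(v,h)$ is contractible by the Yoneda lemma. This defines a natural map $\mathrm{Pn}\to\Omega^\infty \mathrm{Eq}$, and hence by Lemma 1.2.1 a transformation
$$w\colon\mathrm L\longrightarrow\mathrm{Eq}.$$

**Lemma 2.1.3.** A transformation $\mathrm L\to\mathrm{Eq}$ that sends the unit form to a class over $1\in\pi_0T(\mathbf 1)=\mathbb Z$ is homotopic to $w$.

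*Proof.* For $\mathbf 1$ we have $\Lambda=B(\mathbb S,-)$, so $I$ has a final object. Thus $\mathrm{Eq}(\mathbf 1)$ is the fibre of the map $Q^u(\mathbb S)=\mathbb S\vee\mathbb S_{hG}\to\mathbb S$ that is zero on the first summand and minus the transfer on the second. The transfer is injective on $\pi_0$, and it is onto on $\pi_1$ by the Kahn–Priddy theorem. So $\pi_0\mathrm{Eq}(\mathbf 1)\cong\pi_0T(\mathbf 1)$, and Lemma 1.2.1 applies. ∎

### 2.2 The equivalence $\mathrm L^n\to\mathrm{Eq}$

Since $\mathrm{Eq}(C,Q^q)=0$, the map $w$ factors naturally through $\mathrm L^n$.

**Theorem 2.2.1.** The map $w\colon\mathrm L^n(C)\to\mathrm{Eq}(C)$ is an equivalence for every Poincaré category.

We first describe the kernel of $w$ on $\mathrm L_0$.

**Lemma 2.2.2.** The sequence $\mathrm L^q_0(C)\to\mathrm L_0(C)\to\pi_0\mathrm{Eq}(C)$ is exact.

*Proof.* Let $(x,q)$ be Poincaré and suppose that $(x,v,q,h)$ represents zero. As $I$ is filtered, it becomes zero along some morphism $g\colon(x,v)\to(x',v')$. So there is a nullhomotopy $\eta$ of $g^*q$ such that $\ell(\eta)$ and $v'(b(\eta))$ correspond under $g^*h$.

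Perform the surgery (P4), and put $p=Dg\circ b(q)$. The linear part of $q''$ is the point
$$(\ell(q)|_\chi,\ \ell(\eta))\quad\text{of}\quad\Lambda(x'')=\mathrm{fib}(\Lambda(\chi)\to\Lambda(x')).$$
The path $h$ identifies it with the image under $v'$ of the point
$$(p|_\chi,\ b(\eta))\quad\text{of}\quad\mathrm{fib}(\hom(\chi,Dx')\to\hom(x',Dx')).$$
This last point is null: by the definition of $x'\to\chi$, the nullhomotopy $b(\eta)$ is the restriction of the canonical nullhomotopy of $p|_\chi$. Hence $q''$ lifts to $Q^q(x'')$. ∎

*Proof of 2.2.1.* Both sides are bordism invariant, so after shifting $Q$ it is enough to treat $\pi_0$. Let $N$ be the category of arrows of $C$, with
$$Q_N(x\to y)=Q_{\rm ar}(x\to y)\times_{\Lambda(x)}\Lambda(y).$$
This has the same bilinear part as $Q_{\rm ar}$, and its linear part is $\Lambda_N(x\to y)=\Lambda(y)$.

The functor $j\colon C\to N$ is fully faithful, has both adjoints, preserves the duality, and satisfies $j^*Q_N=Q$. It is therefore a split Poincaré–Verdier inclusion. The left orthogonal of its image consists of the arrows $x\to0$, on which $\Lambda_N$ vanishes. So the quotient has zero linear part, and $j$ induces equivalences on $\mathrm L^n$ and on $\mathrm{Eq}$.

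Moreover $(Q_N)^q=(Q^q)_{\rm ar}$, so $\mathrm L^q(N)=0$ by (P3). It remains to show that $w\colon\mathrm L_0(N)\to\pi_0\mathrm{Eq}(N)$ is bijective. It is injective by Lemma 2.2.2.

Every class in $\pi_0\mathrm{Eq}(N)$ is the image under $j$ of some $(x,v,q,h)$. Let $\xi$ be the arrow $b(q)\colon x\to Dx$, with the Poincaré form $q'$ for $Q_{\rm ar}$ given by (P3). Let $g=(\mathrm{id},b(q))\colon jx\to\xi$, so that $g^*q'=q$. By the definition of $Q_N$, lifting $q'$ to $Q_N(\xi)$ amounts to lifting $\ell(q)$ along $g^*\colon\Lambda_N(\xi)\to\Lambda_N(jx)$.

Put $\tilde v=vg^*\colon B_N(\xi,-)\to\Lambda_N$. The point $\tilde v(b(q'))$ restricts along $g$ to $v(b(q))$, so together with $h$ it is such a lift. We obtain a Poincaré form $\tilde q$ on $\xi$ and a path $\tilde h\colon\ell(\tilde q)\simeq\tilde v(b(\tilde q))$ that restricts to $h$. The tuple $(\xi,\tilde v,\tilde q,\tilde h)$ represents $w[\xi,\tilde q]$, and $g$ carries it to $(jx,v,q,h)$. So $w$ is surjective. ∎

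## 3 Spectral categories with duality

THR is defined for strict dualities, whereas the universal property of KR concerns Poincaré categories. Here we show that the two settings have the same homotopy theory.

### 3.1 The Poincaré category of modules

We use orthogonal spectra and orthogonal $G$-spectra, with the cofibrations of [MM]. Pushout-products of cofibrations are cofibrations, equivariantly so when $G$ interchanges two factors. On cofibrant spectra the point-set functor $\Phi$ is derived and monoidal, and the diagonal $Z\to\Phi(Z\wedge Z)$ is an isomorphism. See [MM], [HHR, App. B] and [ABGHLM, §2].

A *spectral category with duality* is a small spectral category $\mathcal C$ with an enriched functor $D\colon\mathcal C^{op}\to\mathcal C$ such that $D^2=\mathrm{id}$. A *bimodule with duality* $\mathcal M$ has compatible involutions $\mathcal M(c,d)\cong\mathcal M(Dd,Dc)$. Each $\mathcal M(c,Dc)$ is then a $G$-spectrum, and the diagonal makes
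$$\mathcal M^\phi(c)=\Phi\mathcal M(c,Dc)$$
a right $\mathcal C$-module.

We always take $\mathcal C$ and $\mathcal M$ *pointwise cofibrant*: all their spectra and $G$-spectra are cofibrant, and the units are cofibrations, equivariantly at self-dual objects. Other inputs are first replaced by functorial cell approximations as in §3.2.

For a left module $x$, let $xD$ be the right module $c\mapsto x(Dc)$. Put
$$B(x,y)=xD\wedge_{\mathcal C}y,\qquad \widetilde Q(x)=B(x,x),$$
where $G$ acts on $\widetilde Q(x)$ by the flip.

**Lemma 3.1.1.** For cofibrant $x$, the diagonal gives an equivalence $\mathcal C^\phi\wedge_{\mathcal C}x\to\Phi\widetilde Q(x)$.

*Proof.* Attach to $x$ a cell with quotient $\mathcal C(c,-)\wedge Z$. This changes $\widetilde Q(x)$ by two cofibrations, with quotients $G_+\wedge x(Dc)\wedge Z$ and $\mathcal C(c,Dc)\wedge Z\wedge Z$. Their geometric fixed points are $*$ and $\mathcal C^\phi(c)\wedge Z$. The claim follows by induction over the cells. ∎

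In particular $\widetilde Q$ preserves equivalences and filtered homotopy colimits of cofibrant modules. Call a module *finite* if it lies in the stable subcategory generated by the modules $\mathcal C(c,-)$. Let $P\mathcal C$ be the opposite of the ∞-category of finite left modules, with $Q=\widetilde Q^G$.

By isotropy separation, $Q$ is quadratic with bilinear part $B$ and linear part $\mathcal C^\phi\wedge_{\mathcal C}-$. On the generators we have
$$\hom(c,d)=\mathcal C(c,d),\qquad B(c,d)=\mathcal C(c,Dd),\qquad Q(c)=\mathcal C(c,Dc)^G.$$
So $P\mathcal C$ is a Poincaré category, and base change makes $P$ a functor. By (P1) we have the following criterion.

> $(*)$ A Poincaré functor $P\mathcal C\to C$ is an equivalence if the objects of $\mathcal C$ generate $C$ and it induces equivalences on all $\hom(c,d)$ and $Q(c)$.

### 3.2 Strictification

We use three kinds of cells.

- $\mathbb S$ is the category with one self-dual object.
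- For a $G$-spectrum $X$, the category $\mathcal A(X)$ has objects $a,Da$, and its only morphisms besides the units are $X$, from $a$ to $Da$.
- For a spectrum $X$, the category $\mathcal B(X)$ has objects $a,a',Da,Da'$, with one copy of $X$ from $a$ to $a'$ and the dual copy.

A *cofibration* is a transfinite composite of pushouts of the maps
$$\emptyset\to\mathbb S,\qquad \emptyset\to\mathcal A(*),\qquad \mathcal A(X)\to\mathcal A(Y),\qquad \mathcal B(X)\to\mathcal B(Y),$$
where $X\to Y$ is a generating cofibration. Let $\mathcal S$ be the ordinary category of those $\mathcal C$ for which $\emptyset\to\mathcal C$ is a cofibration, with all strictly duality preserving functors.

**Theorem 3.2.1.** The functor $P\colon\mathcal S\to\mathrm{Cat}^p$ is the ∞-categorical localization at the maps that it inverts.

The main step is the following.

**Lemma 3.2.2.** The objects of $\mathcal S$ are pointwise cofibrant. The functor $P$ preserves pushouts along cofibrations and transfinite composites of cofibrations.

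*Proof.* Transfinite composites are computed on morphism spectra. By pasting of pushouts it is then enough to treat a single cell attachment $\mathcal C\to\mathcal C'$. Adding objects forms a disjoint union, which $P$ sends to a direct sum. So suppose that $\mathcal C'$ is obtained by attaching $\mathcal A(Y)$ along $\mathcal A(X)$, or $\mathcal B(Y)$ along $\mathcal B(X)$.

Regard $X$, $Y$ and $Z=Y/X$ as families of spectra with duality, indexed by pairs of objects of $\mathcal C$. Juxtaposition will denote the smash product over a common object, summed over that object. Filter $\mathcal C'$ by the number of new letters in a word. Each stage is attached along an iterated pushout-product, on which the duality acts by reversal, and the $k$-th quotient is $\mathcal C(Z\mathcal C)^k$. In particular $\mathcal C'$ is pointwise cofibrant.

After forgetting dualities, the attaching square is a homotopy pushout of spectral categories. Passing to finite modules preserves homotopy colimits [BGT, §4]. By (P1) it remains to compare linear parts, that is, to show that
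$$(\mathcal C^\phi\wedge_{\mathcal C}\mathcal C')\ \cup_{X^\phi\mathcal C'}\ Y^\phi\mathcal C'\longrightarrow(\mathcal C')^\phi$$
is an equivalence. For a $\mathcal B$-cell, $X^\phi=Y^\phi=*$. The smash product on the left is derived, since the filtration quotients of $\mathcal C'$ are free over $\mathcal C$.

Filter the left side by twice the number of new letters in $\mathcal C'$, plus one for a letter of $Y^\phi$. The map is then filtered. A word fixed by reversal is determined by its middle letter and one half, so on both sides the quotients are
$$\mathcal C^\phi(Z\mathcal C)^m\quad(k=2m),\qquad Z^\phi\mathcal C(Z\mathcal C)^m\quad(k=2m+1).$$
The map between the quotients is the diagonal isomorphism. ∎

*Proof of 3.2.1.* Call a map a weak equivalence if $P$ inverts it. The small object argument factors any map as a cofibration followed by a map that is surjective on objects and a level equivalence on all the spectra $\mathcal C(c,d)$ and $G$-spectra $\mathcal C(c,Dc)$. The second map is a weak equivalence by $(*)$. Together with Lemma 3.2.2 this shows that $\mathcal S$ is a category of cofibrant objects and that $P$ is right exact.

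By Cisinski's approximation theorem [Ci, 7.6.15], such a functor is a localization if every map $u\colon P\mathcal C\to C$ factors as $P(\mathcal C\to\mathcal C')$ followed by an equivalence. We construct $\mathcal C'$.

Let $X$ be a cell spectrum, respectively a cell $G$-spectrum, equivalent to the sphere $S^n$ with $n\in\mathbb Z$. By (P2):

- a map $P\mathcal B(X)\to C$ is a pair of objects $c,d$ with a point of $\Omega^{\infty+n}\hom(c,d)$;
- a map $P\mathcal A(X)\to C$ is an object $c$ with a point of $\Omega^{\infty+n}Q(c)$.

If $X$ is replaced by its cone, only the objects remain. So extending such a map over the cone amounts to choosing a nullhomotopy of the point.

First add a copy of $\mathcal A(*)$ for each equivalence class of objects of $C$, making $u$ essentially surjective. Next consider every homotopy class in the fibre of one of the maps
$$\mathcal C(c,d)\to\hom(uc,ud),\qquad \mathcal C(c,Dc)^G\to Q(uc).$$
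Represent its image in the source by a map from a cell sphere $X$, and attach the cone on $X$. By Lemma 3.2.2 the given nullhomotopy extends $u$, and the class dies in the new fibre. Repeat this countably many times. In the colimit all the fibres vanish, so $u$ becomes an equivalence by $(*)$. ∎

## 4 Properties of THR

### 4.1 Real cyclotomic spectra

Write $O(2)=\mathbb T\rtimes G$ and $D_n=C_n\rtimes G$. We consider genuine $O(2)$-spectra up to equivalence on finite subgroups. We write $X^{\mathbb T}$ for the right adjoint to inflation from $G$-spectra.

The functors $\Phi^{C_d}$, followed by the root isomorphisms $O(2)/C_d\cong O(2)$, define an action of the monoid $\mathbb N^\times$ of positive integers. A *real cyclotomic spectrum* is a homotopy fixed point of this action (cf. [Hø], [NS, §II.3]). For such an $X$, the equivalences $\Phi^{C_d}X\simeq X$ induce restriction maps $R_d$ on $X^{\mathbb T}$. Put
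$$\Theta X=(X^{\mathbb T})^{h\mathbb N^\times}.$$

The functor $\Theta$ is right adjoint to inflation from $G$-spectra to real cyclotomic spectra. Its underlying spectrum is the spectrum of genuine cyclotomic maps $\mathbb S\to X$. When the underlying spectrum of $X$ is bounded below, this is integral $\mathrm{TC}(X)$ by [NS, II.3.8 and §II.4].

There is a natural map from $\Theta X$ to the usual 2-typical theory
$$\mathrm{TCR}(X;2)=\mathrm{fib}\big(F-1\colon\lim_RX^{C_{2^k}}\to\lim_RX^{C_{2^k}}\big).$$
We define an integral version by gluing in the odd-primary and rational information of TC. With $Y^h=\mathrm{Map}(EG_+,Y)$, put
$$\mathrm{TCR}(X)=\mathrm{TCR}(X;2)\times_{\mathrm{TCR}(X;2)^h}(\Theta X)^h.$$
For bounded below $X$, the number 2 acts invertibly on the fibre of $\mathrm{TC}(X)\to\mathrm{TC}(X;2)$. So $\mathrm{TCR}(X)$ has underlying spectrum $\mathrm{TC}(X)$, and it has the same geometric fixed points and the same 2-completion as $\mathrm{TCR}(X;2)$.

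The Weyl group of $G$ in $O(2)$ is $C_2$, so $\Phi X$ is a genuine $C_2$-spectrum. Consider the two maps
$$r,f\colon(\Phi X)^{C_2}\longrightarrow\Phi X,$$
where $f$ forgets the fixed points and $r$ is the map to $\Phi^{C_2}\Phi X\simeq\Phi X$. Put $\mathrm{Eq}(X)=\mathrm{fib}(r-f)$. It projects to $\Phi X$ by $f$.

Applying $\Phi$ to the counit $X^{\mathbb T}\to X$ gives a map
$$\kappa\colon\Phi(X^{\mathbb T})\longrightarrow(\Phi X)^{C_2},\qquad\text{with}\quad r\kappa\simeq f\kappa\,\Phi(R_2).\tag{1}$$
Indeed, both composites are $\Phi^{D_2}$ of the counit. We obtain a natural map $\Phi\Theta X\to\mathrm{Eq}(X)$ over $\Phi X$.

### 4.2 The geometric fixed points of THR

The $O(2)$-spectrum $\mathrm{THR}(\mathcal C)$ is the realization of the dihedral bar construction
$$[k]\mapsto\bigvee\mathcal C(c_0,c_k)\wedge\mathcal C(c_1,c_0)\wedge\dots\wedge\mathcal C(c_k,c_{k-1}).$$
Replacing the first factor by $\mathcal M$ gives the $G$-spectrum $\mathrm{THR}(\mathcal C;\mathcal M)$. The diagonal isomorphisms give a cyclotomic structure [ABGHLM, §5]. They commute with reversal of words, and so make $\mathrm{THR}(\mathcal C)$ real cyclotomic (cf. [DMP, §1.3]).

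The next result extends [DMP, Lemma 1.2].

**Proposition 4.2.1.** There are compatible natural equivalences
$$\Phi\mathrm{THR}(\mathcal C)\simeq T(P\mathcal C),\qquad \mathrm{Eq}(\mathrm{THR}(\mathcal C))\simeq\mathrm{Eq}(P\mathcal C).$$

*Proof.* Let $\mathcal N$ be the left module $c\mapsto\mathcal C^\phi(Dc)$, and let $\nu=|[k]\mapsto\mathcal C^{k+1}\mathcal N|$ be its bar resolution. The augmentation gives an equivalence $B(\nu,-)\simeq\Lambda$. So $I$ is the category of finite left modules over $\nu$, and their colimit is $\nu$. Consequently
$$\operatorname*{colim}_IQ(x)=\widetilde Q(\nu)^G,\qquad T=\Lambda(\nu)\simeq B(\nu,\nu).$$
Here $\ell$ becomes the map to the geometric fixed points of $\widetilde Q(\nu)$, and $vb$ the map to its underlying spectrum.

Subdivide the dihedral bar construction so that $D_2$ acts simplicially. The $k$-simplices are then cyclic words of length $4k+4$, in which $G$ fixes the letters $0$ and $2k+2$. Their $G$-geometric fixed points are
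$$\mathcal C^\phi\,\mathcal C^{2k+1}\mathcal N=\widetilde Q(\mathcal C^{k+1}\mathcal N),$$
with $C_2$ acting by the flip. Hence $\Phi\mathrm{THR}(\mathcal C)\cong\widetilde Q(\nu)$ as $C_2$-spectra, and $f$ corresponds to $b$.

The further $C_2$-geometric fixed points are $\mathcal C^\phi\mathcal C^k\mathcal N$, with realization $\Lambda(\nu)$. The cyclotomic structure identifies them with the $G$-geometric fixed points of the words of length $2k+2$, since all the identifications are made by diagonals. The resulting equivalence $B(\nu,\nu)\simeq\Lambda(\nu)$ is the subdivision homeomorphism of the two-sided bar construction. A linear homotopy in the simplex coordinates deforms it naturally to the augmentation in one variable. So $r$ corresponds to $\ell$. ∎

**Corollary 4.2.2.** THR descends to an additive functor from $\mathrm{Cat}^p$ to real cyclotomic spectra, and the equivalences of 4.2.1 are natural on $\mathrm{Cat}^p$.

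*Proof.* Every finite subgroup of $O(2)$ is conjugate to some $C_n$ or $D_n$. The corresponding geometric fixed points of THR are THH and $T$. Both invert the maps that $P$ inverts, and both are additive, by [BM] and Lemma 2.1.2. Now apply Theorem 3.2.1. ∎

### 4.3 Limits over the restriction maps

Let $J$ be either the set of positive integers or the set of powers of 2. Suppose given $D_n$-spectra $Z_n$ for $n\in J$, and put
$$X_n=\mathrm{Map}_{D_n}(O(2)_+,Z_n),\qquad\text{so that}\quad X_n^{\mathbb T}=Z_n^{C_n}.$$
Suppose also given coherent equivalences $\Phi^{C_d}X_n\simeq X_{n/d}$ for $d\mid n$. For $d\nmid n$ we have $\Phi^{C_d}X_n=0$. The restriction maps make the $X_n^{\mathbb T}$ a diagram on the divisibility poset. By (1) there is a natural map
$$\Phi\Big(\lim_RX_n^{\mathbb T}\Big)\longrightarrow\mathrm{fib}\Big(\prod_n(\Phi X_n)^{C_2}\to\prod_n\Phi X_n\Big),\tag{2}$$
where the map on the right sends $(x_n)$ to $(rx_{2n}-fx_n)$.

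**Proposition 4.3.1.** The fibre $\mathrm{gr}_m$ of $\lim_{n\le m}X_n^{\mathbb T}\to\lim_{n<m}X_n^{\mathbb T}$ has underlying spectrum $(Z_m)_{hC_m}$ and geometric fixed points $(\Phi X_m)_{hC_2}$. If the underlying spectra of the $Z_n$ are uniformly bounded below, then (2) is an equivalence.

*Proof.* The spectrum $\mathrm{gr}_m$ is the fibre of the map from $X_m^{\mathbb T}$ to the limit over the proper divisors of $m$. The term indexed by $m/d$ is $(\widetilde E_d\wedge X_m)^{\mathbb T}$, where $\widetilde E_d^H$ is $S^0$ if $H\supseteq C_d$ and is contractible otherwise.

Let $\mathcal R$ be the family of subgroups that meet $\mathbb T$ trivially. The fibre of $X_m\to\lim_{1\ne d\mid m}\widetilde E_d\wedge X_m$ is $E\mathcal R_+\wedge X_m$. This is seen on $H$-geometric fixed points, because the poset of those $d\neq 1$ with $d\mid m$ and $C_d\subseteq H$ is empty or has a largest element. Hence
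$$\mathrm{gr}_m=(E\mathcal R_+\wedge X_m)^{\mathbb T}=(E\mathcal R_+\wedge Z_m)^{C_m},$$
whose underlying spectrum is $(Z_m)_{hC_m}$.

Since $(E\mathcal R)^G$ is a contractible free $C_2$-space, $\kappa$ gives a map
$$\Phi\,\mathrm{gr}_m\longrightarrow(EC_{2+}\wedge\Phi X_m)^{C_2}=(\Phi X_m)_{hC_2}.\tag{3}$$
The source and target of $\kappa$ preserve colimits of $D_m$-spectra under coinduction, and $E\mathcal R_+\wedge Z_m$ is built from orbits with isotropy in $\mathcal R$. So to prove that (3) is an equivalence, it is enough to consider $\kappa$ for $\mathrm{Map}(O(2)/H_+,\mathbb S)$ with $H=1$ or $H=G$. For $H=1$ both sides vanish. For $H=G$ we have $(O(2)/G)^G=C_2$, and $\kappa$ is the equivalence $\mathbb S\to\mathrm{Map}(C_{2+},\mathbb S)^{C_2}$.

Now truncate the target of (2) to the fibre of $\prod_{n\le m}(\Phi X_n)^{C_2}\to\prod_{2n\le m}\Phi X_n$. The $m$-th layer of this tower is the fibre of $r$ on $(\Phi X_m)^{C_2}$, and the map induced by (2) on $m$-th layers is (3). So (2) is an equivalence at each finite stage. Under the boundedness hypothesis, $\Phi$ commutes with the limit over $m$. ∎

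We recover the formula of [DMP], in the natural form that we need.

**Corollary 4.3.2.** For every real cyclotomic spectrum $X$ there is a natural map $\Phi\mathrm{TCR}(X;2)\to\mathrm{Eq}(X)$ over $\Phi X$. It is an equivalence if the underlying spectrum of $X$ is bounded below.

*Proof.* Take $X_n=\mathrm{Map}(O(2)/D_{n+},X)$ for $n$ a power of 2, so that $X_n^{\mathbb T}=X^{C_n}$. The Frobenius $F$ is induced by the projections $O(2)/D_n\to O(2)/D_{2n}$, and so acts compatibly on both sides of (2).

On $G$-fixed points these projections are constant maps between two-point sets. Hence the constant maps $X\to X_n$ induce an equivalence of $C_2$-spectra $\Phi X\simeq\lim_F\Phi X_n$, compatibly with $r$. The fibre of $F-1$ on the right of (2) is therefore $\mathrm{Eq}(X)$, and on the left it is $\Phi\mathrm{TCR}(X;2)$. Evaluating $X_1$ at the identity coset shows that the resulting map lies over $\Phi X$. ∎

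## 5 Real trace maps

### 5.1 The real cyclotomic trace and nilpotent extensions

The identity morphisms define a map of real cyclotomic spectra $\Sigma^\infty\mathrm{ob}(\mathcal C)_+\to\mathrm{THR}(\mathcal C)$, where $\mathbb T$ acts trivially on the $G$-set of objects. Its adjoint is a natural $G$-map
$$\mathrm{ob}(\mathcal C)\longrightarrow\Omega^\infty\Theta\mathrm{THR}(\mathcal C).\tag{4}$$

There is also a natural $G$-map $\mathrm{ob}(\mathcal C)\to\mathrm{Cr}(P\mathcal C)$, sending $c$ to the pairing of $c$ with $Dc$ given by $\mathrm{id}_c$. The functors $\mathrm{ob}$ and $\mathrm{ob}^G$ are corepresented by $\mathcal A(*)$ and $\mathbb S$. Their images under $P$ corepresent the underlying space and the fixed points of $\mathrm{Cr}$. By Theorem 3.2.1 and the Yoneda lemma, (4) extends uniquely to $\mathrm{Cr}$.

Finally $\Theta\mathrm{THR}(\mathcal A(*))=G_+\wedge\Theta\mathbb S$ is induced, so Lemma 1.2.1 extends (4) uniquely to $\mathrm{KR}$.

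**Definition 5.1.1.** The *real cyclotomic trace* is the resulting map $\mathrm{KR}\to\Theta\mathrm{THR}$, or its composite $\mathrm{trc}$ with the map to $\mathrm{TCR}$. Its composite with the projection to $\mathrm{THR}$ is denoted $\mathrm{tr}$.

On underlying spectra this is the usual cyclotomic trace, since both send the class of the sphere spectrum to the unit.

**Proposition 5.1.2.** The composites $\mathrm L\to\Phi\Theta\mathrm{THR}\to\mathrm{Eq}$ and $\mathrm L\to\Phi\mathrm{TCR}(-;2)\to\mathrm{Eq}$ are both naturally homotopic to $w$.

*Proof.* Both lie over $\Phi(\mathrm{tr})$, which sends the unit form to $1\in\pi_0\Phi\mathrm{THR}(\mathbb S)$. Apply Lemma 2.1.3. ∎

Call a duality preserving functor $\mathcal C'\to\mathcal C$ a *nilpotent extension* if all underlying morphism spectra are connective and $\pi_0\mathcal C'\to\pi_0\mathcal C$ is full and essentially surjective, with nilpotent kernel. From now on we omit $P$ from the notation.

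**Theorem 5.1.3.** For a nilpotent extension, the square of $G$-spectra
$$\begin{array}{ccc}\mathrm{KR}(\mathcal C')&\xrightarrow{\ \mathrm{trc}\ }&\mathrm{TCR}(\mathcal C')\\ \downarrow&&\downarrow\\ \mathrm{KR}(\mathcal C)&\xrightarrow{\ \mathrm{trc}\ }&\mathrm{TCR}(\mathcal C)\end{array}$$
is cartesian. So is the corresponding square for $w\colon\mathrm L\to\mathrm{Eq}$.

*Proof.* The underlying square is cartesian by the Dundas–Goodwillie–McCarthy theorem [DGM], in the form for categories given in [ES].

We claim that $\mathrm L^q(\mathcal C')\to\mathrm L^q(\mathcal C)$ is an equivalence. L-theory commutes with filtered colimits, so we may restrict to a finite set of objects of $\mathcal C'$ closed under the duality. Let $A'$ and $A$ be the endomorphism ring spectra of their sum and of its image.

Quadratic L-theory of a connective ring spectrum depends only on $\pi_0$, by the algebraic π-π theorem [C3, Cor. 1.2.33]. Quadratic L-theory of a ring is unchanged on dividing by a nilpotent ideal stable under the involution [Wa]. Hence $\mathrm L^q(A')\simeq\mathrm L^q(A)$. Our two categories are dense subcategories of perfect modules, and they correspond to the same subgroup of $\mathrm K_0(A')\cong\mathrm K_0(A)$. The Rothenberg sequence now gives the claim.

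By Theorem 2.2.1 the square for $w$ is therefore cartesian. By 4.3.2 and 5.1.2 it is the square of geometric fixed points. ∎

### 5.2 Split square zero extensions

Say that $\mathcal M$ is *$(k,j)$-connective* if all $\mathcal M(c,d)$ are $k$-connective and all $\mathcal M^\phi(c)$ are $j$-connective. From now on $\mathcal C$ and $\mathcal M$ are *connective*, meaning $(0,0)$-connective.

Let $\mathcal C\vee\mathcal M$ be the split extension in which the product of two elements of $\mathcal M$ is trivial. A tilde denotes the fibre over the value at $\mathcal C$. Counting the letters from $\mathcal M$ gives
$$\widetilde{\mathrm{THR}}(\mathcal C\vee\mathcal M)=\bigvee_{n\ge1}X_n.$$
The cyclotomic structure restricts to $\Phi^{C_d}X_n\simeq X_{n/d}$, which is zero if $d\nmid n$.

The simplex coordinates place the letters of a word on the circle. Away from the base point of $X_n$, the $n$ letters from $\mathcal M$ occupy distinct points. The product of these points defines an equivariant map to $\mathbb T/C_n=O(2)/D_n$. So $X_n=O(2)_+\wedge_{D_n}Y_n$, where $Y_n$ consists of the base point and the part over the identity coset. By the Wirthmüller isomorphism,
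$$X_n\simeq\mathrm{Map}_{D_n}(O(2)_+,Z_n),\qquad Z_n=S^\sigma\wedge Y_n.$$

The configurations of $n$ points with product 1 form an open $(n-1)$-simplex, parametrized by the lengths of the arcs. Each arc carries a bar construction on $\mathcal C$. The cellular chains of the circle give an identity of $D_n$-representations
$$\mathbb R[\text{arcs}]-1+\sigma=\mathbb R[\text{points}]\otimes\sigma.$$
Thus $Z_n$ is the cyclic derived tensor product over $\mathcal C$ of $n$ copies of $S^{1,1}\wedge\mathcal M$, with its dihedral symmetry. We write
$$Z_n=\mathrm{THR}(\mathcal C;(S^{1,1}\wedge\mathcal M)^{\otimes n}),\qquad \mathrm{TRR}(\mathcal C;S^{1,1}\wedge\mathcal M)=\lim_RZ_n^{C_n}.$$

As in [Do12, §5.3], let $\beta$ be the composite of $\mathrm{tr}$ with the projections
$$\widetilde{\mathrm{THR}}(\mathcal C\vee\mathcal M)\to X_1=S^{1,1}_+\wedge\mathrm{THR}(\mathcal C;\mathcal M)\to S^{1,1}\wedge\mathrm{THR}(\mathcal C;\mathcal M)=Z_1.$$
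Below, $\otimes$ is the derived tensor product over $\mathcal C$, and a right module is turned into a left module by $D$ where needed.

**Theorem 5.2.1.** The real cyclotomic trace induces a natural equivalence of $G$-spectra
$$\widetilde{\mathrm{KR}}(\mathcal C\vee\mathcal M)\ \xrightarrow{\ \simeq\ }\ \mathrm{TRR}(\mathcal C;S^{1,1}\wedge\mathcal M).$$
The target is the limit of a tower whose first stage is $Z_1$, and the map to this stage is $\beta$. The $n$-th layer $\mathrm{gr}_n$ has underlying spectrum $\mathrm{THH}(\mathcal C;(\Sigma\mathcal M)^{\otimes n})_{hC_n}$, and
$$\Phi\,\mathrm{gr}_{2i+1}\simeq\mathcal C^\phi\otimes(\Sigma\mathcal M)^{\otimes i}\otimes\mathcal M^\phi,$$
$$\Phi\,\mathrm{gr}_{2i}\simeq\big(\mathcal C^\phi\otimes(\Sigma\mathcal M)^{\otimes i}\otimes\mathcal C^\phi\big)_{hC_2}\vee\big(\mathcal M^\phi\otimes(\Sigma\mathcal M)^{\otimes(i-1)}\otimes\mathcal M^\phi\big)_{hC_2},$$
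where $C_2$ acts by reversal.

*Proof.* We first compute $\Phi X_n$. The module $(\mathcal C\vee\mathcal M)^\phi$ is $\mathcal C^\phi\vee\mathcal M^\phi$. The bimodule $\mathcal M$ acts trivially on it, because the action inserts two letters from $\mathcal M$. The normalized bar construction gives $\mathcal C\otimes_{\mathcal C\vee\mathcal M}\mathcal C\simeq\bigvee_i(\Sigma\mathcal M)^{\otimes i}$. So by Proposition 4.2.1,
$$\Phi\mathrm{THR}(\mathcal C\vee\mathcal M)\simeq\bigvee_{i\ge0}(\mathcal C^\phi\vee\mathcal M^\phi)\otimes(\Sigma\mathcal M)^{\otimes i}\otimes(\mathcal C^\phi\vee\mathcal M^\phi).\tag{5}$$
Each factor $\mathcal M^\phi$ contributes 1 to the weight $n$, and each factor $\Sigma\mathcal M$ contributes 2. For odd $n$, the group $C_2$ interchanges the two summands of weight $n$. The formulas for the layers now follow from Proposition 4.3.1.

The underlying spectrum of $X_n$ is $(n-1)$-connective, and by (5) the spectrum $\Phi X_n$ is $\lfloor(n-1)/2\rfloor$-connective. So for every finite subgroup $H$ the connectivity of $X_n^H$ tends to infinity, and the wedge of the $X_n$ is their product. The map $R_d$ sends the factor $dn$ to the factor $n$ and kills the factors not divisible by $d$. Therefore
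$$\Theta\widetilde{\mathrm{THR}}(\mathcal C\vee\mathcal M)=\Big(\prod_nX_n^{\mathbb T}\Big)^{h\mathbb N^\times}=\lim_RZ_n^{C_n}.$$

This defines the map of the statement. On underlying spectra it is the trace $\widetilde{\mathrm K}\to\widetilde{\mathrm{TC}}$, which is an equivalence. On geometric fixed points consider
$$\widetilde{\mathrm L}(\mathcal C\vee\mathcal M)\longrightarrow\Phi\lim_RZ_n^{C_n}\longrightarrow\widetilde{\mathrm{Eq}}(\mathcal C\vee\mathcal M).$$
The composite is $w$ by 5.1.2, and it is an equivalence by 5.1.3. The second map is (2), an equivalence by 4.3.1. So the first map is an equivalence.

Finally, the equivalence $X_1^{\mathbb T}\simeq Z_1$ is induced by the Wirthmüller map, which collapses $\mathbb T_+$ to $\mathbb T/\{-1\}$. The projection defining $\beta$ collapses $\mathbb T_+$ to $\mathbb T/\{1\}$. The two differ by the rotation $-1$, so they agree on $X_1^{\mathbb T}$. ∎

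### 5.3 The optimal range

**Theorem 5.3.1.** Let $\mathcal M$ be $(k,j)$-connective with $k,j\ge0$. Then
$$\beta\colon\widetilde{\mathrm{KR}}(\mathcal C\vee\mathcal M)\longrightarrow\mathrm{THR}(\mathcal C;S^{1,1}\wedge\mathcal M)$$
is $(2k+2,\min\{k+1,2j\})$-connected. For all $k$ and $j$, neither number can be increased.

*Proof.* Put $c=\min\{k+1,2j\}$. The fibre of $\beta$ is the limit of a tower with layers $\mathrm{gr}_n$, $n\ge2$, whose connectivity tends to infinity. By Theorem 5.2.1, each of these layers is $(n(k+1),c)$-connective. This proves the estimate.

It also shows that $\mathrm{fib}(\beta)\to\mathrm{gr}_2$ is onto on underlying $\pi_{2k+2}$ and on $\pi_c\Phi$. Take $\mathcal C=\mathbb S$ or $H\mathbb Z$, and $\mathcal M=S^{j+(k-j)\sigma}\wedge\mathcal C$. The three spectra
$$\mathrm{THH}(\mathcal C;(\Sigma\mathcal M)^{\otimes2}),\qquad\mathcal C^\phi\otimes\Sigma\mathcal M\otimes\mathcal C^\phi,\qquad\mathcal M^\phi\otimes\mathcal M^\phi$$
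then have lowest homotopy group $\mathbb Z$ or $\mathbb Z/2$, in degrees $2k+2$, $k+1$ and $2j$ respectively. These groups have nonzero coinvariants for any action of $C_2$. So both homotopy groups of $\mathrm{gr}_2$ are nonzero. ∎

**Corollary 5.3.2.** For $V=a+b\sigma$ with $a,b\ge 0$, the map
$$\Omega^V\widetilde{\mathrm{KR}}(\mathcal C\vee(S^V\wedge\mathcal M))\longrightarrow\mathrm{THR}(\mathcal C;S^{1,1}\wedge\mathcal M)$$
is $(a+b+2,\min\{a,b+1\})$-connected. It becomes an equivalence as $a$ and $b$ both tend to infinity.

*Proof.* Apply 5.3.1 with $(k,j)=(a+b,a)$. The functor $\Omega^V$ lowers connectivity by $(a+b,a)$. ∎

**Remark 5.3.3.** The sign representation is needed here. Let $b=0$ and $a\to\infty$. The summand $(\mathcal C^\phi\otimes\Sigma\mathcal M\otimes\mathcal C^\phi)_{hC_2}$ of $\Phi\,\mathrm{gr}_2$ is exact in $\mathcal M$ and survives, while all other contributions to the fibre vanish in the colimit. For $\mathcal C=\mathcal M=H\mathbb Z$ its $\pi_1$ is $\mathbb Z/2$. So the ordinary Goodwillie derivative of real K-theory is not THR.

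### 5.4 Rings with antistructures

We now return to the notation and the models of [Do12]. Let $(A,L,\alpha)$ be an antistructure and let $J$ be an $M$-twisting. Let $\mathcal{DP}_A$ be the category of finitely generated projective modules with strictified duality, and $M^J$ the associated bimodule. For a pointed real simplicial set $X$, the real K-theory of $A\ltimes M(X)$ is formed degreewise with the $S^{2,1}_\bullet$-construction.

**Theorem 5.4.1.** For every ring $A$ there is a natural equivalence of $G$-spectra
$$\widetilde{\mathrm{KR}}(A\ltimes M(X))\simeq\mathrm{TRR}(H\mathcal{DP}_A;\ S^{1,1}\wedge|X|\wedge HM^J).$$
If $\Sigma^\infty|X|$ is $(k,j)$-connective with $k,j\ge0$, then Dotto's trace map
$$\beta\colon\widetilde{\mathrm{KR}}(A\ltimes M(X))\longrightarrow\mathrm{THR}(A;M(X\wedge S^{1,1}))$$
is $(2k+2,\min\{k+1,2j\})$-connected. For $X=S^{2m,m}$ it is thus $(4m+2,2m)$-connected, which is optimal for $A=M=\mathbb Z$, and it induces a $G$-equivalence
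$$\operatorname*{colim}_m\ \Omega^{2m,m}\widetilde{\mathrm{KR}}(A\ltimes M(S^{2m,m}))\ \xrightarrow{\ \simeq\ }\ \mathrm{THR}(A;M(S^{1,1})).$$

*Proof.* We compare the models first. Write $\mathrm{kr}$ for the connective $G$-spectrum given by the $S^{2,1}_\bullet$-construction. We use three known comparisons.

- The map $|i\mathcal{DP}_A|\to\Omega^\infty\mathrm{kr}(A)$ is a group completion on underlying spaces and on fixed points ([HM], recalled in [Do12, §1.5]).
- The Poincaré category $P(H\mathcal{DP}_A)$ is the perfect derived category with its genuine symmetric structure. The map $|i\mathcal{DP}_A|\to\Omega^\infty\mathrm{KR}(H\mathcal{DP}_A)$ is a group completion in the same sense [HS, Theorem B].
- Bökstedt's model of THR agrees with the dihedral bar construction [DMPR]. This is proved in each degree of the subdivision. It applies to categories because both models commute with the wedge over tuples of objects.

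Consider the $(2,1)$-category of additive categories with duality that are equivalent to some $\mathcal P_A$. It has path objects, so it is the localization of its underlying category at the equivalences [Lu, 1.3.4.7]. All the functors and traces in question are therefore defined on it. It is semiadditive, and the groupoids of unimodular forms and of objects are corepresented by $\mathcal P_{\mathbb Z}$ and its hyperbolic category.

By the universal property of group completion, §1.2 holds on this category, with $\mathrm{kr}$ in place of $\mathrm{KR}$ and product preserving functors in place of additive ones. Lemma 1.2.1(2) gives a natural map $\mathrm{kr}\to\mathrm{KR}$, and by the first two comparisons it is a connective cover.

Dotto's trace $\mathrm{kr}\to\mathrm{THR}$ and ours both send an object, and a self-dual object, to its identity. By §1.2 they are naturally homotopic on underlying spectra and on geometric fixed points. This suffices for connectivity statements.

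For a discrete bimodule $M$, the map $H\mathcal{DP}_A\vee HM^J\to H\mathcal{DP}_{A\ltimes M}$ of [Do12, §5.3] satisfies $(*)$. Theorem 5.2.1 therefore computes the relative term. This term is connective, so it is the same for $\mathrm{kr}$ and $\mathrm{KR}$.

Apply this in each degree to the edgewise subdivision of $X$, which is a simplicial pointed $G$-set. For a pointed $G$-set $U$ we have $HM^J(U)\simeq U\wedge HM^J$. The functor TRR commutes with geometric realizations of connective bimodules, because its layers do and their connectivity tends to infinity uniformly. This gives the first equivalence. The remaining claims follow from 5.3.1 and 5.3.2. ∎
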